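\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{The optimal exponent for runs in sliding window processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z_i=f(U_i,\dots,U_{i+k-1})$, where the $U_i$ are i.i.d.\ and $f$ takes
$r$ values. Alon and Feldheim proved that $\P(Z_1=\dots=Z_\ell)$ has a positive
lower bound independent of $f$. We show that for $k\ge4$ and
$(\ell,r)\ne(2,2)$ the best such bound is $N^{-(k+\ell)+O(1)}$, where $N+1$ is
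the ordered Ramsey number of the corresponding monotone path. For $k\ge6$ and
all but finitely many pairs $(\ell,r)$ it is $N^{-(k+\ell-2)+o(1)}$. We also
find the exponent for monotone runs of real-valued processes.

The proof constructs colorings of de Bruijn graphs in which only constant words
produce a run.
\end{abstract}

\section{Introduction}

This paper determines how unlikely a long run can be in a sliding window
process. Given i.i.d.\ real random variables $U_1,U_2,\dots$ and a measurable
$f:\R^k\to\R$, the process $Z^f_i=f(U_i,\dots,U_{i+k-1})$ is known as a
\emph{$k$-block factor}. Alon and Feldheim \cite{AF} proved that the quantities
\begin{align*}
q_{k,\ell}&=\inf_{f:\R^k\to\R}\P\big(Z^f_1,\dots,Z^f_\ell\text{ is weakly monotone}\big),\\
p_{k,\ell,r}&=\inf_{f:\R^k\to\{1,\dots,r\}}\P\big(Z^f_1=\dots=Z^f_\ell\big)
\end{align*}
are positive. The infima are also taken over the law of the $U_i$. Throughout,
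$\ell,r\ge2$ and logarithms are binary.

For a finite poset $P$, let $\D(P)$ be the set of its down-sets, ordered by
inclusion. Let $Q_0$ be the disjoint union of $r$ chains with $\ell-1$ elements
each, and put
$$Q_{j+1}=\D(Q_j),\qquad N(k,\ell,r)=|Q_{k-1}|.$$
By \cite{MS,MSW}, $N(k,\ell,r)+1$ is the $r$-color ordered Ramsey number of the
$k$-uniform monotone path with $\ell$ edges. For real-valued processes we prove
the following.

\begin{theorem}\label{thm:cont}
As $\ell\to\infty$, uniformly in $k\ge5$,
$$q_{k,\ell}=N(k+1,\ell-1,2)^{-(k+\ell-2)+o(1)}.$$
\end{theorem}

It rests on our main result, which concerns processes with a finite range.

\begin{theorem}\label{thm:disc}
There is an absolute constant $C$ such that the following holds whenever
$k\ge4$ and $(\ell,r)\ne(2,2)$, with $N=N(k,\ell,r)$.
\begin{enumerate}
\item[(i)] $N^{-(k+\ell-2)}\le p_{k,\ell,r}\le N^{-(k+\ell-C)}$.
\item[(ii)] If $\ell+r\ge C$ and $k\ne5$, then
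$p_{k,\ell,r}\le N^{-(k+\ell-2)+1/|Q_{k-3}|}$.
\end{enumerate}
\end{theorem}

The error $1/|Q_{k-3}|$ tends to zero as $k+\ell+r\to\infty$. Earlier methods
place the exponent only between $1-o(1)$ and $k+\ell-1$. Note that
$N^{-(k+\ell-2)}$ is the chance that $U_1,\dots,U_{k+\ell-1}$ all coincide when
they are uniform on $N$ symbols. To prove (ii) we use $N^{1-o(1)}$ symbols, and
find an $f$ which has a run in no other case.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cont}]
As in \cite{AF}, let $g$ be the indicator of
$f(x_1,\dots,x_k)\le f(x_2,\dots,x_{k+1})$. If $Z^g_1=\dots=Z^g_{\ell-1}$, then
$Z^f_1,\dots,Z^f_\ell$ is monotone. Hence $q_{k,\ell}\ge p_{k+1,\ell-1,2}$, and
Theorem~\ref{thm:disc}(i) applies.
\end{proof}

For binary processes, part (i) gives the following.

\begin{cor}
If $k\ge4$, $\ell\ge3$ and $k+\ell\to\infty$, then
$$\log(1/p_{k,\ell,2})=(1+o(1))(k+\ell)\log N(k,\ell,2).$$
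\end{cor}

The main theorem of \cite{AF} separates three kinds of monotone runs: strictly
increasing, constant and strictly decreasing. Let $p_{k,\ell}$ be the infimum,
over real-valued $k$-block factors, of the largest of the three probabilities.
Write $\log^{(j)}$ for the $j$-fold logarithm. The argument of \cite{AF} gives
$\log^{(k-1)}(1/p_{k,\ell})=O(\ell^3)$, and the bounds of \cite{MS} improve this
to $O(\ell^2)$. We find the true value at the top of this tower.

\begin{theorem}\label{thm:three}
As $\ell\to\infty$, uniformly in $k\ge4$,
$$\log^{(k-1)}(1/p_{k,\ell})=\ell\log\ell+O(\sqrt\ell).$$
\end{theorem}

Some restrictions in Theorem~\ref{thm:disc} are necessary. If $\ell=r=2$, then
$N=2k$, whereas evaluating $f$ around an odd cycle of $k+1$ or $k+2$ independent
inputs gives $p_{k,2,2}\ge1/(k+2)$. If $k=r=2$, then Lemma~\ref{lem:count} below
gives $p_{2,\ell,2}\ge N^{-(1/2+o(1))\ell}$. We extend (i) to $k=3$, $r\ge3$ at
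the end of Section~\ref{sec:first}, but leave open the case $k=3$, $r=2$. We
also do not know whether the exponent is $k+\ell-2-o(1)$ for $k=5$, or for the
finitely many pairs $(\ell,r)\neq(2,2)$ excluded in (ii). Finally,
Theorem~\ref{thm:three} is less precise than the other two: it does not give an
asymptotic formula for $\log(1/p_{k,\ell})$.

\section{Background and motivation}

Block factors are the simplest finitely dependent processes, and the presence
of runs is one way to distinguish the two classes. Holroyd and Liggett \cite{HL}
constructed a stationary $1$-dependent proper coloring of the integers, while no
block factor is a proper coloring. The quantitative form of the latter fact is
a lower bound of tower type on $p_{k,2,r}$. It goes back to the work of Linial
\cite{Li} and Naor \cite{Na} on distributed computing; see Holroyd, Schramm and
Wilson \cite{HSW} for a probabilistic treatment. Exact values are hard to find
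even for small parameters. Recently Flin et al.\ \cite{Fl} proved that
$0.23879\le p_{3,2,2}<0.24118$.

Alon and Feldheim treated longer runs by averaging a Ramsey theorem over a
random sample. The Ramsey numbers involved were studied by Fox, Pach, Sudakov
and Suk \cite{FPSS}. They were described in terms of the posets $Q_j$ by
Moshkovitz and Shapira \cite{MS} and by Milans, Stolee and West \cite{MSW}. With
this description the averaging gives $p_{k,\ell,r}\ge1/\binom{N+1}{k+\ell-1}$.
Our lower bound adds only a standard deletion step.

The main task is the upper bound. The constructions in \cite{Li,AF,HSW} draw the
$U_i$ from a large finite alphabet and give up as soon as two nearby inputs
coincide. Rorabaugh, Tardif, Wehlau and Zaguia \cite{RTWZ}, extending Poljak and
R\"odl \cite{PR}, showed for $\ell=2$ that the largest alphabet available to such
a scheme is the width of $Q_{k-1}$. Thus this approach yields at best
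$N^{-1+o(1)}$.

We use the same labeling by down-sets as these papers, but also provide labels
for constant words. Doing so by reserving a color, or by shortening the chains
of $Q_0$, would be far too expensive, since any loss at the bottom of the tower
is exponentiated at every level. We show that room for the extra labels can be
found at almost no cost. One step uses the container method of Kleitman and
Winston \cite{KW}, in the manner of Sapozhenko's work on antichains \cite{Sa};
see \cite{FRT} for a recent application of containers to $N(3,\ell,r)$.

\section{Proof of the results}

Let $D(k,M)$ be the directed graph on increasing $k$-tuples from
$\{1,\dots,M\}$, with an edge from $(x_1,\dots,x_k)$ to $(x_2,\dots,x_{k+1})$.
The \emph{prefix} and \emph{suffix} of a tuple or word are obtained by deleting
its last and its first entry, respectively. We recall the half of the result of
\cite{MS,MSW} that we need, with its proof.

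\begin{theorema}\label{thm:MS}
If the vertices of $D(k,M)$ are $r$-colored with no monochromatic directed path
on $\ell$ vertices, then $M\le N(k,\ell,r)$.
\end{theorema}

\begin{proof}
Label each $k$-tuple by its color and the number of vertices of the longest
monochromatic path ending there. This is a labeling $\phi$ by $Q_0$ with
$\phi(v')\not\le\phi(v)$ for every edge $v\to v'$. Label each $(k-1)$-tuple by
the down-set generated by the labels of the $k$-tuples of which it is the
suffix. If $u$ has prefix $v$ and suffix $v'$, then
$\phi(u)\in\phi(v')\setminus\phi(v)$, so the property persists. After $k-1$
steps the numbers $1,\dots,M$ have distinct labels in $Q_{k-1}$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\mathcal E\subseteq\R^m$ be measurable, $m\ge4$, and suppose that every
sequence of $M+1$ reals has a subsequence in $\mathcal E$. Then
$$\P\big((U_1,\dots,U_m)\in\mathcal E\big)\ge M\Big/\binom{2M}{m}\ge M^{1-m}.$$
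\end{lemma}

\begin{proof}
Among $U_1,\dots,U_{2M}$, repeatedly find a subsequence in $\mathcal E$ and
delete one of its terms. This produces $M$ different subsequences. Take
expectations, and use $m!\ge2^m$.
\end{proof}

Theorem~\ref{thm:MS} and Lemma~\ref{lem:count}, with $m=k+\ell-1$, prove the
lower bound in Theorem~\ref{thm:disc}.

We turn to the upper bounds. Write $\dn X$ and $\up X$ for the down-set and
up-set generated by a set or an element $X$. Let $\alpha(P)=|\D(P)|$. This is
also the number of antichains in $P$, so
$\alpha(P)\le\alpha(E)\alpha(P\setminus E)$ for every $E\subseteq P$. We use two
standard inequalities.

\begin{theorema}[FKG \cite{FKG}]\label{thm:FKG}
Under the uniform measure on $\D(P)$, any two decreasing events are positively
correlated.
\end{theorema}

\begin{theorema}[Shearer \cite{CGFS}, a special case]\label{thm:Sh}
If $E_1,\dots,E_m$ are disjoint subsets of $P$, then
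$\alpha(P)^{m-1}\le\prod_i\alpha(P\setminus E_i)$.
\end{theorema}

We call $Q_j$ \emph{level $j$}. Let $n_j$ be its size, $w_j$ its width, and
$h_j=n_{j-1}+1\ge j+\ell$. Sorting the elements of $Q_j$ by cardinality splits
it into $h_j$ antichains. Hence
\begin{equation}\label{eq:growth}
n_j<2^{h_j},\qquad \log n_{j+1}\ge w_j\ge\frac{n_j}{h_j},\qquad
w_{j+1}\ge\binom{w_j}{\lfloor w_j/2\rfloor}.
\end{equation}
Say that level $j$ is \emph{steep} if $n_j\ge h_j^7$ and $h_j$ exceeds a suitably
large absolute constant. At a steep level $3\sqrt{n_j}\le n_j/h_j^3$. Also
$(n_j+1)^{n_j/h_j^3}\le2^{n_j/h_j^2}$, so by \eqref{eq:growth},
\begin{equation}\label{eq:ball}
\#\big\{X\subseteq Q_j:\ |X\triangle Y|\le n_j/h_j^3\big\}\le\sqrt{n_{j+1}}
\qquad\text{for every }Y\subseteq Q_j.
\end{equation}

\begin{lemma}\label{lem:steep}
If $\ell+r$ is large enough, all levels $j\ge2$ are steep. For any fixed
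$(\ell,r)\ne(2,2)$, all sufficiently high levels are steep.
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, the level after a steep one is steep. The first claim
follows from $h_2=\ell^r+1$ and $\log n_2\ge\ell^{r-1}/r$.

For the second, we check that $w_3\ge4$. Since $\D$ preserves containment of
induced subposets, it suffices to consider $(\ell,r)=(2,3)$ and $(3,2)$. In the
first case the cube $Q_1$ has four down-sets of size $4$, so already $w_2\ge4$.
In the second, $Q_2$ is the poset of partitions in a $3\times3$ box. Adding to
$\{\emptyset,1,2,11\}$ either two of $3,21,111$, or both $21$ and $22$, gives
four down-sets of size $6$. By \eqref{eq:growth}, $w_j$ now grows faster than
doubly exponentially, so we cannot have $n_j<h_j^7$ for all large $j$.
\end{proof}

\subsection{Only constant words need to fail}

Fix a \emph{root} $j_0\ge0$. We define certain pairs $a\le b$ in $Q_j$, for
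$j\ge j_0$, to be \emph{anchors}. If $j_0=0$, the only anchor at level $0$
consists of the bottom and the top of the first chain. If $j_0>0$, the anchors
at level $j_0$ are the pairs $(s,s)$. A pair $a\subseteq b$ in $Q_{j+1}$ is an
anchor if it has a \emph{parent}, that is, an anchor $(a',b')$ at level $j$ with
$$a'\notin a\qquad\text{and}\qquad b'\in b.$$
For an anchor $(a,b)$ at level $j$, put $R=\up a\cup\dn b\subseteq Q_j$, and let
$\sigma$ be the width of $\D(Q_j\setminus R)$. Sorting by cardinality gives
\begin{equation}\label{eq:sigma}
\sigma\ge\alpha(Q_j\setminus R)/(n_j+1).
\end{equation}

\begin{propos}\label{prop:words}
For every anchor at level $k-2$,
$$p_{k,\ell,r}\le\begin{cases}\sigma^{-(k+\ell-2)}&\text{if }j_0=0,\\
(k+\ell)\,\sigma^{-(k-j_0)}&\text{if }j_0>0.\end{cases}$$
\end{propos}

\begin{proof}
Let $(a_j,b_j)$, $j_0\le j\le k-2$, be the anchor and its successive parents.
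Our alphabet is an antichain $\Sigma$ of size $\sigma$ in
$\D(Q_{k-2}\setminus R)$. A word is \emph{allowed} if it does not contain
$k-j_0+1$ consecutive equal letters.

For $j=k-2,\dots,0$ we give each allowed word $v$ of length $k-j$ two labels
$\phi^-(v)\le\phi^+(v)$ in $Q_j$. A constant word receives $a_j$ and $b_j$. For
any other word the two labels will have a common value $\phi(v)$. We shall
ensure that every allowed non-constant word of length $k-j+1$, with prefix $v$
and suffix $v'$, satisfies
\begin{equation}\label{eq:inv}
\phi^-(v')\not\le\phi^+(v).
\end{equation}

For distinct letters $x,y$ choose $\phi(xy)\in y\setminus x$. If $x\ne y\ne z$,
then the down-set $y$ contains $\phi(xy)$ but not $\phi(yz)$, which gives
\eqref{eq:inv} for $xyz$. For the words $xxy$ and $xyy$, \eqref{eq:inv} holds
because $\phi(xy)\notin R$.

Suppose that \eqref{eq:inv} holds at a level $j\ge1$. For an allowed
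non-constant word $u$ with prefix $v$ and suffix $v'$, choose
$\phi(u)\in\phi^-(v')\setminus\phi^+(v)$. Now let $u$ and $u'$ be the prefix and
suffix of an allowed non-constant word, and let $v$ be their overlap. They are
not both constant, and if one of them is constant then so is $v$. If $u$ is not
constant, the down-set $\phi^-(v)$ contains $\phi(u)$ but not $\phi^-(u')$;
when $u'$ is constant this uses $a_{j-1}\notin a_j$. If $u$ is constant, the
down-set $\phi^+(v)=b_j$ contains $\phi^+(u)=b_{j-1}$ but not $\phi(u')$. This
proves \eqref{eq:inv} at level $j-1$.

For an allowed $v\in\Sigma^k$, let $f(v)$ be the index of the chain of $Q_0$
containing its labels. Define $f$ arbitrarily on other words, and let the $U_i$
be uniform on $\Sigma$. Suppose that all $\ell$ windows of
$U_1\cdots U_{k+\ell-1}$ get the same value. If the word is allowed and no
window is constant, then by \eqref{eq:inv} their labels increase strictly along
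a chain with $\ell-1$ elements, which is impossible.

If $j_0>0$, an allowed word has no constant window. So the word is not allowed,
and this has probability at most $(k+\ell)\sigma^{-(k-j_0)}$. If $j_0=0$, it
follows that some window is constant. Its labels are the bottom and the top of
the first chain, so by \eqref{eq:inv} no non-constant window of the same value
can precede or follow it. Hence the whole word is constant, which has
probability $\sigma^{-(k+\ell-2)}$.
\end{proof}

Call an anchor at level $j$ \emph{efficient} if
$\log\sigma\ge(1-h_j^{-2})\log n_{j+1}$. By \eqref{eq:growth}, it suffices that
$\log\sigma\ge\log n_{j+1}-n_j/h_j^3$. Call a subset of $Q_j$ \emph{small} if it
has at most $n_j/h_j^7$ elements. By \eqref{eq:sigma}, an anchor at a steep
level is efficient if $\up a$ and $\dn b$ are small.

\subsection{Good anchors pass from one level to the next}

We say that level $j$ is \emph{tame outside} $E\subseteq Q_j$ if there are
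$\rho:Q_j\to\R$ and $\theta\in\R$ such that every $s\in Q_j\setminus E$
satisfies the following.
\begin{itemize}
\item If $\rho(s)\le\theta$, there is an anchor $(s,b)$ for which the set
$\{x\notin E: x\le b,\ \rho(x)\ge\rho(s)\}$ has at most $\sqrt{n_j}$ elements.
\item If $\rho(s)>\theta$, there is an anchor $(a,s)$ for which the set
$\{x\notin E: x\ge a,\ \rho(x)\le\rho(s)\}$ has at most $\sqrt{n_j}$ elements.
\end{itemize}
We fix such an anchor for each $s$, and call the corresponding set the
\emph{spill} of $s$. The level is \emph{tame} if we can take $|E|\le\sqrt{n_j}$.

\begin{lemma}\label{lem:top}
If a steep level $j$ is tame outside $E$, then it has an anchor with
$\log\sigma\ge\log\alpha(Q_j\setminus E)-2\sqrt{n_j}$. In particular, a steep
tame level has an efficient anchor.
\end{lemma}

\begin{proof}
Let $A$ be a nonempty antichain in $Q_j\setminus E$. If $\rho\le\theta$
somewhere on $A$, let $s$ minimize $\rho$ on $A$; otherwise let $s$ maximize it.
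Let $R_s$ be the set $R$ for the anchor of $s$. Since $s$ is incomparable with
the other elements of $A$, the set $A\cap R_s$ lies in the spill of $s$. Thus
$$\alpha(Q_j\setminus E)\le1+\sum_{s\notin E}2^{\sqrt{n_j}}\alpha(Q_j\setminus R_s).$$
Take the largest term and apply \eqref{eq:sigma}. For the last claim use
$\log\alpha(Q_j\setminus E)\ge\log n_{j+1}-|E|$.
\end{proof}

\begin{lemma}\label{lem:step}
If level $j$ is steep and tame, then level $j+1$ is tame.
\end{lemma}

\begin{proof}
Let $E,\rho,\theta$ be as in the definition, and put
$L=\{s\in Q_j:\rho(s)\le\theta\}$. At level $j+1$ we use the function
$S\mapsto|S|$, the threshold $|L|$, and the exceptional set
$E'=\{S:|S\triangle L|\le2\sqrt{n_j}\}$. By \eqref{eq:ball},
$|E'|\le\sqrt{n_{j+1}}$.

Let $S\notin E'$ with $|S|\le|L|$. Then $|L\setminus S|>|E|$, so an element $s$
minimizing $\rho$ on $Q_j\setminus(S\cup E)$ lies in $L$. Let $(s,b)$ be its
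anchor. It is a parent of $(S,B)$, where $B=S\cup\dn b$. By the choice of $s$,
each element of $B\setminus S$ lies in $E$ or in the spill of $s$. Hence every
$X\subseteq B$ with $|X|\ge|S|$ satisfies $|B\setminus X|\le2\sqrt{n_j}$. By
\eqref{eq:ball} there are at most $\sqrt{n_{j+1}}$ such sets.

If $S\notin E'$ and $|S|>|L|$, then $|S\setminus L|>|E|$. An element $s$
maximizing $\rho$ on $S\setminus E$ therefore has an anchor $(a,s)$, and the
same argument applies to the anchor $(S\setminus\up a,S)$.
\end{proof}

\subsection{A random down-set contains the low elements}

To start the induction with root $0$, we need a fact about arbitrary posets of
large width.

\begin{lemma}\label{lem:low}
Let $h$ be sufficiently large, and let $P$ be a poset with $n$ elements and
width at least $n/h$, where $h^7\le n<2^h$. Let $Z\in\D(P)$, and let $\F$ be a
uniformly random down-set of $\D(P)$. If $|Z|\le n/h^6$, then
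$\P(Z\notin\F)\le2^{-n^2}$. Dually, if $|P\setminus Z|\le n/h^6$, then
$\P(Z\in\F)\le2^{-n^2}$.
\end{lemma}

\begin{proof}
It suffices to prove the first claim. All implied constants are absolute. For
$x\in\D(P)$, let $d^-(x)$ be the number of maximal elements of $x$, and $d^+(x)$
the number of minimal elements of $P\setminus x$. These are the numbers of lower
and upper covers of $x$. Put
$$\delta=\frac1{10h},\qquad\lambda=1-\delta,\qquad\Delta=\frac n{4h^2},\qquad
S=\sum_{x\in\D(P)}\lambda^{|x|}\ge\lambda^n2^{n/h}\ge2^{4n/(5h)}.$$
Call $x$ \emph{expanding} if $d^-(x)\ge\Delta$ and
$d^-(x)+1\le(1-\delta/2)d^+(x)$.

\emph{Step 1: almost all of $S$ comes from expanding elements.}
A down-set is determined by its maximal elements, so at most
$(n+1)^\Delta\le2^{n/(3h)}$ elements have $d^-<\Delta$. Let
$q=\lfloor\delta\Delta/10\rfloor$. Deleting $q$ maximal elements from $x$ gives a
down-set $x'$ with $d^+(x')\le d^+(x)+q$, and each $x'$ arises from at most
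$\binom{d^+(x')}q$ sets $x$. Hence
$$\sum_x\lambda^{|x|}\binom{d^-(x)}q\Big/\binom{d^+(x)+q}q\le\lambda^qS.$$
If $x$ is not expanding and $d=d^-(x)\ge\Delta$, the ratio of binomial
coefficients is at least
$$\Big(\frac{d-q}{d^+(x)+q}\Big)^q\ge
\Big((1-\delta/2)\frac{d-q}{d+q+1}\Big)^q\ge(1-3\delta/4)^q.$$
Such elements contribute at most $(1-\delta/4)^qS$ to $S$. Altogether, the
non-expanding elements contribute at most $2^{-\Omega(n/h^4)}S$.

\emph{Step 2: truncation.}
Let $L_t$ be the number of down-sets of $P$ of size $t$, and fix $t$ maximizing
$\lambda^tL_t$. Then $\lambda^{-t}S\le(n+1)L_t$, so $L_t\ge2^{n/(2h)}$. As
$L_t\le n^t$, we get $t\ge n/(2h^2)>|Z|$. Let $\Lambda=\{x\in\D(P):|x|\le t\}$,
and let $B$ be the number of its non-expanding elements. Since
$\lambda^{|x|-t}\ge1$ on $\Lambda$, we have $|\Lambda|\le(n+1)L_t$ and
$B\le2^{-\Omega(n/h^4)}L_t$.

Let $G$ be the number of down-sets of size $t-1$ containing $Z$. Any down-set of
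size $t$ can be turned into one of these by adding $Z$ and then deleting maximal
elements outside $Z$, one at a time. This changes at most $2|Z|+1$ elements, so
$G\ge2^{-O(n/h^5)}L_t$. Consequently
\begin{equation}\label{eq:G}
G\ge2^{n/(3h)},\qquad|\Lambda|\le2^{O(n/h^5)}G,\qquad B\le2^{-\Omega(n/h^4)}G.
\end{equation}
By Theorem~\ref{thm:FKG},
$\P(Z\notin\F)\le\P(Z\notin\F\mid\F\subseteq\Lambda)$. The poset $\Lambda$ has at
least $2^{L_t}$ down-sets. It remains to count the up-sets $M$ of $\Lambda$ that
contain $Z$.

\emph{Step 3: containers.}
Let $X$ be the set of expanding elements of size less than $t$. For
$F\subseteq X$, let $\Gamma(F)\subseteq\Lambda$ be the set of upper covers of
members of $F$. Let $K(F)$ be the set of $x\in X$ having at least
$(1-\delta/4)d^+(x)$ upper covers in $\Gamma(F)$. If $y$ covers $x\in X$, then
$d^-(y)\le d^-(x)+1\le(1-\delta/2)d^+(x)$. Therefore
$$(1-\delta/4)|K(F)|\le\sum_{y\in\Gamma(F)}\ \sum_{x\in X\text{ covered by }y}
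\frac1{d^+(x)}\le(1-\delta/2)|\Gamma(F)|,$$
and so $|K(F)|\le(1-\delta/4)|\Gamma(F)|$.

Given $M$, start with $F=\emptyset$, and add to $F$ an element of
$(M\cap X)\setminus K(F)$ as long as there is one. Each addition enlarges
$\Gamma(F)$ by at least $\delta\Delta/4$. At the end, with $g=|\Gamma(F)|$,
$$|F|\le160h^3g/n,\qquad\Gamma(F)\subseteq M,\qquad M\cap X\subseteq K(F).$$
Since $Z\in M$, we have $g\ge|K(F)|\ge G-B\ge G/2$.

A given $F$ arises from at most $2^{|K(F)|+B+L_t-g}\le2^{L_t+B-g/(40h)}$ sets
$M$. For a given $g\ge G/2$, put $b=160h^3g/n$. By \eqref{eq:G}, the number of
possible sets $F$ is at most $(e|\Lambda|/b)^b\le2^{O(g/h^2)}$. Using
\eqref{eq:G} once more,
$$\P(Z\notin\F)\le\sum_{g\ge G/2}2^{O(g/h^2)+B-g/(40h)}
\le\sum_{g\ge G/2}2^{-g/(50h)}\le2^{-n^2}.\qedhere$$
\end{proof}

\subsection{The first levels}\label{sec:first}

In the next three statements $j_0=0$ and $\ell+r$ is sufficiently large, so all
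levels $j\ge2$ are steep. Identify $Q_1$ with $\{0,\dots,\ell-1\}^r$, and let
$c_m=\{x\in Q_1:x_2<m\}\in Q_2$.

\begin{lemma}\label{lem:cuts}
If $\ell/4\le m\le3\ell/4$, then $\dn c_m$ and $\up c_m$ have at most
$n_2/h_2^9$ elements each.
\end{lemma}

\begin{proof}
Let $B=\{0,\dots,\ell-1\}^{r-1}$, and let $A_m$ be the number of sequences
$y_1\supseteq\dots\supseteq y_m$ of down-sets of $B$. Then $|\dn c_m|=A_m$,
$|\up c_m|=A_{\ell-m}$ and $n_2=A_\ell$. Such a sequence splits $B$ into $m+1$
successive differences $S_0,\dots,S_m$. A further term can be inserted in
$\sum_i\alpha(S_i)$ ways, and each longer sequence arises $m+1$ times.

Let $m<\ell$. Since $\alpha(S_i)\ge|S_i|+1$, the average of the $\alpha(S_i)$ is
at least $2$. Since $B$ has an antichain of size at least $\ell^{r-2}/r$, by
convexity the average is also at least $2^{\ell^{r-3}/r}$. Hence for
$m\le3\ell/4$,
$$\log(A_\ell/A_m)\ge\tfrac14\max(\ell,\ell^{r-2}/r)\ge9\log(\ell^r+1).\qedhere$$
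\end{proof}

\begin{propos}\label{prop:base}
Levels $2$ and $4$ have efficient anchors, and level $5$ is tame.
\end{propos}

\begin{proof}
\emph{Levels 1 and 2.} Let $m=\lfloor\ell/2\rfloor$ and $m'=\min(m+1,\ell-1)$.
The pair
\begin{equation}\label{eq:a1}
a_1=(0,m,0,\dots,0),\qquad b_1=(\ell-1,m',0,\dots,0)
\end{equation}
is an anchor. It is a parent of $(a_2,b_2)$, where $a_2=c_m$ and
$b_2=c_m\cup\dn b_1$. Let $e\in Q_2$ be $a_2$ with its maximal element deleted,
and let $v=\{x\in Q_1:x_1<m\}$. The set $b_2\setminus a_2$ is a union of at most
two chains of size $\ell$, so $|\dn b_2|\le(\ell+1)^2|\dn a_2|$. Similarly
$|\up e|\le2|\up a_2|$. By Lemma~\ref{lem:cuts} and symmetry, the four sets
\begin{equation}\label{eq:four}
\dn b_2,\qquad\up e,\qquad\dn v,\qquad\up v
\end{equation}
are small. In particular $(a_2,b_2)$ is efficient. Also
$|v\setminus a_2|=|a_2\setminus v|=m(\ell-m)\ell^{r-2}>2\ell$, so $v\not\le b_2$
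and $e\not\le v$.

\emph{Levels 3 and 4.} Define four elements of $Q_3$ by
$$y=\dn v\cup\dn e,\quad y^+=\dn v\cup\dn b_2,\quad
x=Q_2\setminus\up v,\quad x^-=Q_2\setminus(\up v\cup\up a_2).$$
Both $(y,y^+)$ and $(x^-,x)$ are anchors with parent $(a_2,b_2)$. Consider any
$u\in Q_4$ with $x\in u$ and $y\notin u$. One example is $u=\dn x$, since
$v\in y\setminus x$. Put
$$u^+=u\cup\dn y^+,\qquad u^-=u\setminus\up x^-.$$
Then $(u,u^+)$ and $(u^-,u)$ are anchors.

Let $Z$ be an upper cover of $y^+$ in $Q_3$. Then $Z\notin u^+$, so no member of
$\dn u^+$ contains $Z$. Moreover $|Z|\le n_2/h_2^6$. Lemma~\ref{lem:low}, with
$P=Q_2$ and $h=h_2$, gives $|\dn u^+|\le2^{-n_2^2}n_4$. As $h_4\le2^{n_2}+1$, the
set $\dn u^+$ is small. Dually, a lower cover of $x^-$ belongs to $u^-$, and so
$\up u^-$ is small. In particular $(u,u^+)$ is efficient.

We need many such elements $u$. Take an antichain $B\subseteq Q_2$ of size at
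least $w_2/2$ that avoids the sets \eqref{eq:four}. Let $A\subseteq Q_3$ consist
of the down-sets $\dn v\cup\dn J$, where $J\subseteq B$ and
$|J|=\lfloor|B|/2\rfloor$. Such a down-set meets $B$ exactly in $J$, so $A$ is an
antichain. A member $z$ of $A$ contains $v$ and misses $e$, so $z\not\le x$ and
$z\not\ge y$. It contains one element of $B$ and misses another, so
$z\not\le y^+$ and $z\not\ge x^-$.

Let $\W\subseteq Q_4$ consist of the down-sets $u=\dn x\cup\dn I$, where
$I\subseteq A$ and $|I|=\lfloor|A|/2\rfloor$. Each of them contains $x$, misses
$y$, and satisfies $u^+\cap A=u^-\cap A=I$. Hence
$$\W\cap\dn u^+=\W\cap\up u^-=\{u\}\qquad\text{for all }u\in\W.$$
Also $|A|\ge2^{|B|}/(|B|+1)\ge n_2^2$, so $|\W|\ge2^{|A|}/(|A|+1)\ge h_4^7$.

\emph{Level 5.} Take $E=\emptyset$, $\theta=3/2$ and
$$\rho(s)=\frac{|s|}{n_4}+\frac{2|s\cap\W|}{|\W|}.$$
If $\rho(s)\le\theta$, there is some $u\in\W\setminus s$. Then $(s,b)$ is an
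anchor for $b=s\cup\dn u^+$, and $\rho(b)-\rho(s)\le3/h_4^7$. Any $z\subseteq b$
with $\rho(z)\ge\rho(s)$ thus has $|b\setminus z|\le3n_4/h_4^7$. By
\eqref{eq:ball} there are at most $\sqrt{n_5}$ such sets. If $\rho(s)>\theta$,
there is some $u\in\W\cap s$, and the same estimate applies to the anchor
$(s\setminus\up u^-,s)$.
\end{proof}

At level $3$ we obtain a weaker estimate.

\begin{propos}\label{prop:three}
If $\ell$ is large, level $3$ has an anchor with
$\log\sigma\ge(1-6/\ell)\log n_4$.
\end{propos}

\begin{proof}
For even $m$ with $\ell/4\le m\le3\ell/4-2$, the sets
$E_m=\{s\in Q_3:c_m\in s,\ c_{m+2}\notin s\}$ are disjoint. There are at least
$\ell/5$ of them, so by Theorem~\ref{thm:Sh} we can fix $m$ with
$\log\alpha(Q_3\setminus E_m)\ge(1-5/\ell)\log n_4$. By Lemma~\ref{lem:top}, it
suffices to show that level $3$ is tame outside $E_m$.

Each $(c_i,c_{i+1})$ is an anchor, with parent
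$\big((0,i,0,\dots,0),(\ell-1,i,0,\dots,0)\big)$. Let $\theta=n_2$. Put
$\rho(s)=|s|$ if $c_m\notin s$, and $\rho(s)=|s|+n_2+1$ otherwise. If
$c_m\notin s$, use the anchor $(s,b)$ with $b=s\cup\dn c_{m+1}$. A down-set
$z\subseteq b$ misses $c_{m+2}$, so if $z\notin E_m$ then $\rho(z)=|z|$. Thus
every $z$ in the spill has $|b\setminus z|\le|\dn c_{m+1}|$, and
Lemma~\ref{lem:cuts} and \eqref{eq:ball} bound the spill. If $c_{m+2}\in s$, use
the anchor $(a,s)$ with $a=s\setminus\up c_{m+1}$. Every $z\supseteq a$ contains
$c_m$, so every $z$ in the spill has $|z\setminus a|\le|\up c_{m+1}|$, and we
conclude in the same way.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:disc}]
First let $\ell+r$ be large, and take $j_0=0$. By Proposition~\ref{prop:base} and
Lemmas~\ref{lem:top} and~\ref{lem:step}, every level $j\ge2$ other than $3$ has
an efficient anchor. Let $k\ne5$, and put $h=h_{k-2}=|Q_{k-3}|+1\ge k+\ell-2$.
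Proposition~\ref{prop:words} gives
$$p_{k,\ell,r}\le N^{-(k+\ell-2)(1-h^{-2})}\le N^{-(k+\ell-2)+1/h}.$$
This proves (ii), and also (i) in these cases. If $k=5$ and $\ell$ is large, (i)
follows from Propositions~\ref{prop:words} and~\ref{prop:three}. Whenever
$k+\ell\le C$, the upper bound in (i) is trivial.

Finitely many pairs $(\ell,r)$ remain. For each of them choose a steep level
$j_0>0$ as the root, using Lemma~\ref{lem:steep}. This level is tame: take
$E=\emptyset$, $\rho(s)=|s|$ and $\theta=h_{j_0}$, so that the spill of $s$ is
$\{s\}$. By Lemmas~\ref{lem:top} and~\ref{lem:step}, all higher levels have
efficient anchors. Proposition~\ref{prop:words} now gives
$p_{k,\ell,r}\le N^{-(k-j_0-1)}$ for all large $k$. This proves (i) once $C$ is
large enough.
\end{proof}

\noindent\emph{Remark.} Part (i) also holds for $k=3$ and $r\ge3$. The lower
bound is unchanged. For the upper bound we may assume that $\ell$ is large. Use
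the anchor $a=(0,0,\ell-1,0,\dots,0)$, $b=(\ell-1,0,\ell-1,0,\dots,0)$. Then $R$
lies in the union of the slices $x_2=0$ and $x_3=\ell-1$. Deleting any one of a
family of parallel slices leaves the same poset up to isomorphism. Thus two
applications of Theorem~\ref{thm:Sh} give
$\log\alpha(Q_1\setminus R)\ge(1-1/\ell)^2\log N$. By \eqref{eq:sigma},
$\log\sigma\ge(1-3/\ell)\log N$, and Proposition~\ref{prop:words} applies.

\subsection{Real-valued processes}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cont}]
Apply the construction above with parameters $(k+1,\ell-1,2)$. The efficient
anchor that we found at level $k-1\ge4$ descends from \eqref{eq:a1}, which now
reads $a_1=(0,m)$, $b_1=(\ell-2,m+1)$. The proof of
Proposition~\ref{prop:words} labels the non-constant words in $\Sigma^k$ by
points $\xi\in Q_1=\{0,\dots,\ell-2\}^2$. By \eqref{eq:inv}, consecutive
non-constant windows have labels with $\xi'\not\le\xi$. Moreover, a non-constant
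window has $\xi_2<m$ if it is followed by a constant one, and $\xi_2>m+1$ if it
follows one.

We label constant windows using extra randomness. For a large integer $H$,
choose an antichain $\Sigma'$ of size at least $H/2$ in
$\D(\{0,\dots,H\}\times\{m,m+1\})$. Let $U_i$ be uniform on
$\Sigma\times\Sigma'$; words and windows will still refer to the
$\Sigma$-coordinates. Label a constant window by a point of $y_2\setminus y_1$,
where $y_1,y_2$ are its first two $\Sigma'$-coordinates. If $y_1=y_2$, label it
arbitrarily. Outside an event of probability at most $2\ell/H$, any two
consecutive labels among the first $\ell$ satisfy $\xi'\not\le\xi$. We work
outside this event.

Let $f=\xi_1/(H+\ell)-\xi_2$. If $\xi_2'>\xi_2$, then $f$ strictly decreases.
Otherwise $\xi_1'>\xi_1$ and $f$ strictly increases. So a decreasing run has at
most $\ell-1$ terms. An increasing run cannot pass between a constant and a
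non-constant window, and it has at most $\ell-1$ terms if none of its windows is
constant. Hence a monotone run of length $\ell$ forces the whole word to be
constant. Letting $H\to\infty$ gives $q_{k,\ell}\le\sigma^{-(k+\ell-2)}$, and we
finish as in the proof of Theorem~\ref{thm:disc}(ii).
\end{proof}

The last proof uses longest-path labels in the spirit of the theorem of
Chv\'atal and Koml\'os \cite{CK} on monotone paths in edge-weighted tournaments.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Put $n=\ell-1$, $t_0(x)=x$ and $t_{j+1}(x)=2^{t_j(x)}$. A function with $n$
values has no strictly monotone run of length $\ell$. So for large $\ell$,
Theorem~\ref{thm:disc}(i) gives
$p_{k,\ell}\le p_{k,\ell,n}\le1/N(k,\ell,n)$. For these parameters
\eqref{eq:growth} gives $w_1\ge\ell^{\ell-3}$ and $w_{j+1}/2\ge2^{w_j/2}$.
Therefore $\log^{(k-1)}(1/p_{k,\ell})\ge(\ell-3)\log\ell-1$.

For the converse, let $F$ be a real function on the vertices of $D(k,M)$ that is
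not strictly increasing, strictly decreasing or constant on any directed path
with $\ell$ vertices. For a vertex $u$, let $a(u),b(u),c(u)\in\{1,\dots,n\}$ be
the largest numbers of vertices in paths of these three kinds ending at $u$.
Given an increasing $(k-1)$-tuple $v$, let $u$ range over the vertices with
suffix $v$, and put
$$x_i=\min\{F(u):a(u)\ge i\},\qquad y_j=\max\{F(u):b(u)\ge j\},$$
and $\gamma(t)=\max\{c(u):F(u)=t\}$. Here $\min\emptyset=\infty$ and
$\max\emptyset=-\infty$. Color $v$ by the $n\times n$ matrix
$$\tau_v(i,j)=\begin{cases}\infty&\text{if }x_i<y_j,\\
\gamma(x_i)&\text{if }x_i=y_j,\\-\infty&\text{if }x_i>y_j.\end{cases}$$
Suppose that $u$ has prefix $v$ and suffix $v'$, and let $i=a(u)$, $j=b(u)$ and
$t=F(u)$. For $v'$ we have $x_i\le t\le y_j$, so $\tau_{v'}(i,j)\ge c(u)$. For
$v$ we have $x_i\ge t\ge y_j$, since otherwise a longer increasing or decreasing
path would end at $u$. Also, every predecessor of $u$ with value $t$ has a
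smaller value of $c$. Thus $\tau_v(i,j)<c(u)$, and the coloring of $D(k-1,M)$ is
proper.

To count the colors, list the $x_i$ and $y_j$ together in increasing order. For
each value $t$ common to both sequences, write the letter $\gamma(t)$ in place of
one $x$ and one $y$, followed by $x'$ or $y'$ for each further term equal to $t$.
Write $x$ or $y$ for every other term. Both sequences are monotone, so this word
determines $\tau_v$. Summing over the number $n-i$ of common values, the number
of colors is at most
$$\sum_{i=0}^n\frac{(n+i)!}{(n-i)!\,i!^2}\,4^in^{n-i}\le
n^n\sum_{i\ge0}\frac{(16n)^i}{i!^2}\le n^ne^{8\sqrt n}.$$
Let $T=\lceil n^ne^{8\sqrt n}\rceil$. By Theorem~\ref{thm:MS},
$M\le N(k-1,2,T)\le t_{k-2}(T)$. Lemma~\ref{lem:count}, applied to the union of
the three events, gives $p_{k,\ell}\ge\frac13t_{k-2}(T)^{-(k+\ell-2)}$. Hence
$$\log(1/p_{k,\ell})\le(k+\ell)\,t_{k-3}(T)\le t_{k-3}\big((\ell+3)T\big),$$
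where the last inequality follows by induction on $k\ge3$. We conclude that
$\log^{(k-1)}(1/p_{k,\ell})\le\log((\ell+3)T)\le\ell\log\ell+O(\sqrt\ell)$.
\end{proof}

\end{document}
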